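\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk*}{Remark}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Sym}{Sym}

\title{Artinian modules as integral quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short and elementary proof of the theorem of Epstein and Ulrich that writes an Artinian module as $T/L$, with $T$ torsionless and integral over $L$. The proof rests on a count of generators, and it applies to every Noetherian local ring for which the conclusion is true.
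\end{abstract}

\maketitle

\section*{Introduction}
Integral dependence was carried over from ideals to modules by Rees \cite{Rees}. One might expect the integrality of a module $T$ over a submodule $L$ to restrict the structure of $T/L$. Epstein and Ulrich \cite[Theorem 5.2]{EU} showed otherwise. If $R$ is an excellent equidimensional local ring with $\dim R\geq 2$ and without embedded primes, then \emph{every} Artinian $R$-module occurs as such a quotient, with $T$ inside a free module. For modules of finite length, the free module may be taken of finite rank.

Their proof goes through the theory of liftable integral closure. They identify the annihilator of the closure of zero in the injective hull $E$ of the residue field with a test ideal, and show that this ideal vanishes by means of the (S$_2$)-ification of Hochster and Huneke \cite{HH}. Matlis duality and a theorem on normal base change then show that the closure is all of $E$. Lastly they embed the given module in a power of $E$ and, in the finite length case, descend from a free module of infinite rank. Epstein and R.G.\ \cite{ERG} have since placed the duality step in a general framework, but we know of no other proof of the theorem.

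The proof given here needs none of these tools. Let $x_1,\dotsc,x_e$ generate the maximal ideal $\m$. The ideal $\m^n$ is integral over $(x_1^n,\dotsc,x_e^n)$, which needs at most $e$ generators however large $n$ is. By the Artin-Rees lemma, an element that multiplies the first ideal into the second for all $n$ generates a module with bounded Hilbert function, and in our situation such an element is zero. It follows from Chevalley's lemma that each Artinian module is a subquotient of a direct sum of the modules $\m^n/(x_1^n,\dotsc,x_e^n)$, and this gives the theorem.

Two of the ideas have clear precedents. Annihilators of integral closures are tested on monomials in \cite[Theorem 4.5]{EU}, where $(x^{2n},y^{2n}):x^ny^n$ is computed for a regular sequence $x,y$ on the (S$_2$)-ification. The link between bounded numbers of generators and dimension at most one is classical; see \cite{Sally}. Our point is that this link makes regular sequences unnecessary.

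In \S\ref{sec:background} we fix terminology and state the textbook facts that we use. In \S\ref{sec:basic} we introduce \emph{integral quotients} and produce a supply of them. The count of generators is made in \S\ref{sec:count}, and the theorem follows there (Theorem~\ref{thm:main}). The last section is not needed for the proof. In it we recover the related results of \cite{EU}, show that our hypothesis on the ring is necessary (Proposition~\ref{pr:converse}), and give a global version (Theorem~\ref{thm:global}).

\section{Some background}\label{sec:background}

All base rings are commutative and Noetherian, and $\ell$ denotes length.

\begin{defn}[Integral dependence in a free module]
For a submodule $L$ of a free $R$-module $F$, write $R[L]$ for the $R$-subalgebra of $\Sym(F)$ generated by $L$, and $L^-_F$ for the set of elements of $F=\Sym^1(F)$ that are integral over $R[L]$. A module $T$ with $L\subseteq T\subseteq L^-_F$ is \emph{integral over $L$} in $F$.
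\end{defn}

This is the notion used in \cite[Theorem 5.2]{EU}. Since integral elements form a ring, $L^-_F$ is a submodule of $F$.

Let $(R,\m)$ be local and let $N$ be a nonzero ideal. The \emph{Artin-Rees lemma} \cite[Theorem 8.5]{Mat} gives an integer $h\geq1$ such that $N\cap\m^{n+h}\subseteq\m^{n+1}N$ for all $n\geq0$. The \emph{dimension theorem} \cite[Theorem 13.4]{Mat} says that for large $n$, the length $\ell(N/\m^nN)$ is a polynomial in $n$ of degree $\dim N$. We also use the following, whose usual proof we recall.

\begin{lemma}[Chevalley \cite{Chev}]\label{lem:chev}
Let $(R,\m)$ be a complete local ring, and let $J_1\supseteq J_2\supseteq\cdots$ be ideals with intersection zero. Then each power $\m^t$ contains some $J_s$.
\end{lemma}

\begin{proof}
The images of the $J_s$ in the Artinian ring $R/\m^t$ stabilize, say at $K_t$. The maps $K_{t+1}\to K_t$ are onto, so any element of $K_t$ lifts to some $c\in\varprojlim K_i\subseteq R$. Then $c\in\bigcap_i(J_s+\m^i)=J_s$ for every $s$, so $c=0$. Thus $K_t=0$.
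\end{proof}

Our only hypothesis on a local ring $R$ will be
\begin{equation}\tag{$*$}\label{eq:star}
\dim \hat R/P\geq 2\quad\text{for every }P\in\Ass\hat R.
\end{equation}
The rings of \cite[Theorem 5.2]{EU} satisfy it, by a standard property of excellence that the original proof uses as well. Indeed, let $R$ be excellent and equidimensional without embedded primes. By flatness, each $P\in\Ass\hat R$ is associated to $\hat R/\p\hat R$ for some $\p\in\Ass R$ \cite[Theorem 23.2]{Mat}. The completion of the excellent domain $R/\p$ is reduced and equidimensional \cite[Theorems 32.2 and 31.7]{Mat}. Hence $\dim\hat R/P=\dim R/\p=\dim R$.

\section{Integral quotients - basic properties}\label{sec:basic}

\begin{defn}[Integral quotient]
An $R$-module is an \emph{integral quotient} if it is isomorphic to $T/L$, where $T$ is integral over $L$ in a free module $F$. It is a \emph{finite integral quotient} if $F$ can be chosen of finite rank.
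\end{defn}

For an ideal $I$ with a fixed list of generators $x_1,\dotsc,x_e$, put
\[
I^{[n]}:=(x_1^n,\dotsc,x_e^n),\qquad J_s(I):=\bigcap_{n=1}^s\,(I^{[n]}:I^n).
\]

\begin{prop}\label{pr:basic}
Let $R$ be a Noetherian ring.
\begin{enumerate}
\item\label{it:sub} \emph{(Subquotients)} Submodules and homomorphic images of (finite) integral quotients are (finite) integral quotients.
\item\label{it:sum} \emph{(Sums)} A (finite) direct sum of (finite) integral quotients is a (finite) integral quotient.
\item\label{it:powers} \emph{(Powers)} Each $R/J_s(I)$ is a finite integral quotient.
\end{enumerate}
\end{prop}

\begin{proof}
(\ref{it:sub}): Shrinking $T$ or enlarging $L$ preserves the containment $T\subseteq L^-_F$.

(\ref{it:sum}): Let $T_i$ be integral over $L_i$ in $F_i$, and set $L:=\bigoplus L_i$ and $F:=\bigoplus F_i$. An equation of integrality over $R[L_i]$ in $\Sym(F_i)$ is also one over $R[L]$ in $\Sym(F)$. So the module $L^-_F$ contains every $T_i$, and hence their sum.

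(\ref{it:powers}): A monomial $u=x_1^{a_1}\cdots x_e^{a_e}$ of degree $n$ satisfies
\[
(uX)^n=(x_1^nX)^{a_1}\cdots(x_e^nX)^{a_e}
\]
in $\Sym(R)=R[X]$. Thus $I^n$ is integral over $I^{[n]}$ in $R$, and by (\ref{it:sum}), the module $N:=\bigoplus_{n=1}^sI^n/I^{[n]}$ is a finite integral quotient. Its annihilator is $J_s(I)$. So if $z_1,\dotsc,z_r$ generate $N$, then $1\mapsto(z_1,\dotsc,z_r)$ embeds $R/J_s(I)$ in $N^{\oplus r}$. Now apply (\ref{it:sum}) and (\ref{it:sub}).
\end{proof}

\section{Annihilators and the representation theorem}\label{sec:count}

It remains to see that the ideals $J_s(\m)$ become small.

\begin{lemma}[Counting lemma]\label{lem:count}
Let $(R,\m)$ be a local ring with $\dim R/\p\geq2$ for all $\p\in\Ass R$, and fix generators $x_1,\dotsc,x_e$ of $\m$. Then $\bigcap_sJ_s(\m)=0$.
\end{lemma}

\begin{proof}
Let $N$ be the intersection, so that $\m^nN\subseteq\m^{[n]}$ for all $n\geq1$. Suppose $N\neq0$. By the Artin-Rees lemma, choose $h$ with $N\cap\m^{n+h}\subseteq\m^{n+1}N$ for all $n$. The kernel of the natural map
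\[
\m^nN\longrightarrow\m^{[n]}/\m^h\m^{[n]}
\]
lies in $N\cap\m^{n+h}$, hence in $\m^{n+1}N$. Since $\m^{[n]}$ is generated by $e$ elements,
\[
\ell(\m^nN/\m^{n+1}N)\leq\ell(\m^{[n]}/\m^h\m^{[n]})\leq e\cdot\ell(R/\m^h).
\]
The bound does not depend on $n$, so $\dim N\leq1$ by the dimension theorem. But $\emptyset\neq\Ass N\subseteq\Ass R$, so $\dim N\geq2$, a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
Let $(R,\m)$ be a Noetherian local ring satisfying \eqref{eq:star}; for instance, let $R$ be excellent and equidimensional, without embedded primes, with $\dim R\geq2$. Then every Artinian $R$-module $M$ is isomorphic to $T/L$ for submodules $L\subseteq T$ of a free module $F$ such that $T$ is integral over $L$. When $M$ has finite length, one can take $F$, $T$ and $L$ finitely generated.
\end{thm}

\begin{proof}
Fix generators of $\m$, and use the same generators for $\m\hat R$. Given $t$, Lemmas~\ref{lem:count} and~\ref{lem:chev}, applied to $\hat R$, yield $s$ with $J_s(\m\hat R)\subseteq\m^t\hat R$. Then
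\[
J_s(\m)\subseteq J_s(\m\hat R)\cap R\subseteq\m^t\hat R\cap R=\m^t.
\]
So $R/\m^t$ is a homomorphic image of $R/J_s(\m)$, and by Proposition~\ref{pr:basic} it is a finite integral quotient.

Each element of $M$ is killed by a power of $\m$. Hence $M$ is a homomorphic image of a direct sum of modules $R/\m^{t_i}$, one for each member of a generating set, and this set may be taken finite if $M$ has finite length. Parts (\ref{it:sub}) and (\ref{it:sum}) of Proposition~\ref{pr:basic} finish the proof.
\end{proof}

\begin{rmk*}
The modules just constructed are also integral in the embedding-free sense of \cite{EHU}. That is, $g(T)\subseteq g(L)^-_{F'}$ for every linear map $g$ from $T$ to a free module $F'$. To see this, take a homogeneous equation of integrality for $z\in T$, say of degree $d$. It involves only finitely many basis elements of $F$, which span a free module $G$. By construction, $F/L$ is $\m$-power torsion, and by \eqref{eq:star}, $\m$ contains a non-zerodivisor. So $yG\subseteq L$ for some non-zerodivisor $y$. The map $G\to F'$, $v\mapsto g(yv)$, agrees with $yg$ on $T\cap G$. Applying it to the equation and cancelling $y^d$ shows that $g(z)$ is integral over $g(L)$.
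\end{rmk*}

\section{Some consequences and a converse}\label{sec:conseq}

The two results from which the theorem is derived in \cite{EU}, namely Theorem 4.5 and Proposition 5.1 there, now follow under weaker hypotheses.

\begin{cor}
Let $(R,\m)$ be a local ring, and let $E$ be the injective hull of $R/\m$.
\begin{enumerate}
\item If $\dim R/\p\geq2$ for all $\p\in\Ass R$, then $\bigcap_I(I:\bar I)=0$, where $I$ ranges over all ideals and $\bar I:=I^-_R$.
\item If $R$ satisfies \eqref{eq:star}, then $E\cong F/K$ with $F$ free and $K^-_F=F$. In the language of \cite{EU}, the liftable integral closure of $0$ in $E$ is $E$.
\end{enumerate}
\end{cor}

\begin{proof}
(1): Taking $I=\m^{[n]}$ shows that the intersection lies in every $J_s(\m)$, so Lemma~\ref{lem:count} applies.

(2): Write the Artinian module $E$ as $T/L$, with $T$ integral over $L$ in $F$. By injectivity, the surjection $T\to E$ extends to $F$. The kernel $K$ of the extension contains $L$, so $F=K+T\subseteq K^-_F$.
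\end{proof}

Next we show that the hypothesis of Theorem~\ref{thm:main} cannot be weakened.

\begin{prop}\label{pr:converse}
Let $(R,\m)$ be a local ring such that every $R/\m^t$ is an integral quotient. Then $R$ satisfies \eqref{eq:star}.
\end{prop}

\begin{proof}
Flat base change preserves integral quotients, so we may assume $R$ is complete. Suppose $P=\ann a$ is a prime such that $D:=R/P$ has dimension at most one. The normalization $V$ of $D$ is local and module-finite over $D$ \cite[Theorem 4.3.4]{HS}, so it is a field or a discrete valuation ring. Choose $b\in R\setminus P$ with $bV\subseteq D$. Then $ab\neq0$. We claim that $ab$ kills every integral quotient, which contradicts $\bigcap_t\m^t=0$.

Let $z\in L^-_F$; we must show that $abz\in L$. An equation of integrality involves only finitely many basis elements, so we may assume $F$ has finite rank. Let $z'$ and $L'$ be the images of $z$ and $L$ in $F/PF\subseteq V\otimes_RF$. By the theory of elementary divisors, $VL'=\bigoplus_i\mathfrak a_iv_i$ for a basis $\{v_i\}$ of $V\otimes_RF$ and principal ideals $\mathfrak a_i$ of $V$. The $i$th coordinate of $z'$ is integral over $\mathfrak a_i$, and so belongs to $\mathfrak a_i$ because $V$ is normal. Thus $z'\in VL'$, and $bz'\in L'$. This says that $bz\in L+PF$, whence $abz\in L$.
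\end{proof}

Epstein and Ulrich ask which other finitely generated modules admit such a representation. Since the equations in Proposition~\ref{pr:basic} hold over any ring, we get a partial answer with little extra work.

\begin{thm}\label{thm:global}
Let $R$ be a Noetherian ring, and let $M$ be an $R$-module such that $R_\p$ satisfies \eqref{eq:star} for every $\p\in\Ass M$. Then $M$ is an integral quotient, and a finite one if $M$ is finitely generated.
\end{thm}

\begin{proof}
The module $M$ is a homomorphic image of a direct sum of cyclic submodules, finitely many if $M$ is finitely generated. By primary decomposition, each of these embeds in a finite direct sum of modules $R/\q$, with $\q$ primary to some $\p\in\Ass M$. So by Proposition~\ref{pr:basic}, it suffices to show that such a $\q$ contains some $J_s(\p)$. As in the proof of Theorem~\ref{thm:main}, each power of $\p R_\p$ contains $J_s(\p R_\p)$ for large $s$. Hence for large $s$ we have $J_s(\p)R_\p\subseteq J_s(\p R_\p)\subseteq\q R_\p$, and contracting to $R$ gives $J_s(\p)\subseteq\q$.
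\end{proof}

\begin{rmk*}
This yields the global statement \cite[Theorem 5.3]{EU}. Let $M$ be any finitely generated module, and let $\mathcal A$ be a set of minimal primes $\p$ of $M$ for which $R_\p$ satisfies \eqref{eq:star}. In an irredundant primary decomposition of $0\subseteq M$, let $M'$ be the intersection of the components whose primes lie outside $\mathcal A$. Then $\Ass M'\subseteq\mathcal A$, and $M'_\p=M_\p$ for $\p\in\mathcal A$. Write $M'$ as a finite integral quotient $T'/L'$, map a finite free module $G$ onto $M$, and let $L$ be the kernel of the resulting map $T:=T'\oplus G\to M$. Then $T$ is finitely generated and torsionless, $T/L\cong M$, and $T_\p=T'_\p+L_\p$ is integral over $L_\p$ for each $\p\in\mathcal A$.
\end{rmk*}

\begin{thebibliography}{EHU}

\bibitem[Ch]{Chev}
C.~Chevalley, \emph{On the theory of local rings}, Ann. of Math. (2) \textbf{44} (1943), 690--708.

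\bibitem[EHU]{EHU}
D.~Eisenbud, C.~Huneke, and B.~Ulrich, \emph{What is the Rees algebra of a module?}, Proc. Amer. Math. Soc. \textbf{131} (2003), 701--708.

\bibitem[ER]{ERG}
N.~Epstein and Rebecca R.G., \emph{Closure-interior duality over complete local rings}, Rocky Mountain J. Math. \textbf{51} (2021), 823--853.

\bibitem[EU]{EU}
N.~Epstein and B.~Ulrich, \emph{Liftable integral closure}, arXiv:1309.6966.

\bibitem[HH]{HH}
M.~Hochster and C.~Huneke, \emph{Indecomposable canonical modules and connectedness}, Contemp. Math. \textbf{159} (1994), 197--208.

\bibitem[HS]{HS}
C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser., vol.~336, Cambridge University Press, 2006.

\bibitem[Ma]{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Stud. Adv. Math., vol.~8, Cambridge University Press, 1986.

\bibitem[Re]{Rees}
D.~Rees, \emph{Reduction of modules}, Math. Proc. Cambridge Philos. Soc. \textbf{101} (1987), 431--449.

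\bibitem[Sa]{Sally}
J.~D. Sally, \emph{Numbers of generators of ideals in local rings}, Marcel Dekker, 1978.

\end{thebibliography}

\end{document}
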